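\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathbb T}
\newcommand{\vp}{\varpi}
\newcommand{\pa}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Newforms and spherical characters for unitary groups by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dang's formula for the spherical character of $U(n)\times U(n+1)$ at the newform subgroup, and of the existence of newforms in tempered packets. The Jacquet--Rallis comparison is replaced by the functional equation of one doubling integral and the spherical Plancherel formula. The proof needs no lower bound on the size of the residue field, shows that newforms are unique up to scalar in every dimension, and corrects a constant.
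\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and a $p$-adic field $F$, with uniformizer $\vp$ and residue field of size $q$. Let $E/F$ be the unramified quadratic extension, $\OO$ the ring of integers of $E$, $\eta$ the quadratic character of $E/F$, and $q_E=q^2$. We reprove the two main theorems of Dang \cite{Dang}. The first, slightly strengthened, reads as follows.

\begin{thm}\label{thm:packet}
Let $V$ be a hermitian space over $E$. Exactly one member of each tempered Vogan $L$-packet of $U(V)$ has a nonzero newform, and this newform is unique up to scalar.
\end{thm}

Newforms for $GL_n$ go back to Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS}. For odd $\dim V$, Theorem \ref{thm:packet} is due to Atobe, Oi and Yasuda \cite{AOY}, who used a fundamental lemma and endoscopic character relations. Cheng \cite{Cheng} then studied Rankin--Selberg integrals of their newforms, and Atobe \cite{Atobe} treated quasi-split even unitary groups with different compact subgroups. Dang's proof covers all dimensions when $q\ge\dim V$. It leaves uniqueness up to scalar open for even $\dim V>2$.

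We turn to the definitions and the second theorem. Let $W$ be an $n$-dimensional hermitian space with a self-dual lattice $\Lambda$. Put $V=W\oplus Ee$, where $e\perp W$ and $\pa{e,e}=\vp^\epsilon$ with $\epsilon\in\{0,1\}$. For $a\ge0$ with $a\equiv\epsilon\pmod 2$, put
\[
e_a=\vp^{(a-\epsilon)/2}e,\qquad \Lambda_a=\Lambda\oplus\OO e_a,\qquad
K^a_{n+1}=\{g\in U(V):(g-1)\Lambda_a^\vee\subset\Lambda_a\}.
\]
Thus $K^a_{n+1}$ is the subgroup of the stabilizer of $\Lambda_a$ acting trivially on $\Lambda_a^\vee/\Lambda_a$. The conductor of a representation of $U(V)$ is that of its base change. A \emph{newform} in a representation of conductor $c$ is a vector fixed by $K^c_{n+1}$. As in \cite[\S5.1]{Dang}, newforms are considered on the space $V$ with $\epsilon\equiv c\pmod 2$.

Let $H=U(W)$ and let $K_n\subset H$ be the stabilizer of $\Lambda$. Let $\pi=\pi_n\boxtimes\pi_{n+1}$ be an irreducible tempered representation of $U(W)\times U(V)$ with $\operatorname{Hom}_H(\pi,\mathbb C)\ne0$. Assume that $\pi_n$ is unramified, that is, $\pi_n^{K_n}\neq0$, and that $\pi_{n+1}$ has conductor $c>0$. The spherical character of \cite{Zhang} is
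\[
J_\pi(f)=\int_H\tr(\pi(h)\pi(f))\,dh .
\]
Write $\sigma_n,\sigma_{n+1}$ for the base changes. Let $\sigma_u$ be the unramified part of $\sigma_{n+1}$ in the sense of \cite{Matringe}; its Satake parameters are determined by $L(s,\sigma_u)=L(s,\sigma_{n+1})$. Set
\[
\mathcal L(\pi)=\frac{L(\frac12,\sigma_n\times\sigma_{n+1})}{L(1,\sigma_n,As^{(-1)^n})\,L(1,\sigma_u,As^{(-1)^{n+1}})} .
\]
The measures in the next statement are those of \cite{Dang}; see \S\ref{sec:measures}.

\begin{thm}\label{thm:main}
Suppose that $\epsilon\equiv c\pmod2$, and put $K^c=K_n\times K^c_{n+1}$. Then $\dim\pi^{K^c}=1$ and
\[
J_\pi(1_{K^c})=C\,\mathcal L(\pi),\qquad C=\vol(K_n)^2L(1,\eta)\,q^{-c(n+1)} .
\]
\end{thm}

\begin{rmk}
The constant printed in \cite[Theorem 1.2]{Dang} has a further factor $1+q^{-n}$, which should be deleted. Indeed, for $n=1$ the group $H=K_1$ has volume $1$, so \eqref{eq:vol} gives $J_\pi(1_{K^c})=q^{-2c}\dim\pi^{K^c}$, while $\mathcal L(\pi)=L(1,\eta)^{-1}$. The printed constant would make the dimension $1+q^{-1}$. The factor comes from the unramified values of $\theta_n$ and $\beta_n$ in \cite[\S4.3]{Dang}, where the volumes for $GL_{n-1}$ should be those for $GL_n$.
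\end{rmk}

We also obtain the local Ichino--Ikeda integral $\alpha(\phi,\phi')=\int_H\pa{\pi(h)\phi,\phi'}\,dh$ on newforms.

\begin{cor}\label{cor:II}
Under the same hypotheses, $\alpha(\phi,\phi)=L(1,\eta)\,\mathcal L(\pi)\pa{\phi,\phi}$ for all $\phi\in\pi^{K^c}$.
\end{cor}

The only earlier proof of the formula that we know is Dang's. Following \cite{RSZ}, it transfers $1_{K^c}$ to $GL_n(E)\times GL_{n+1}(E)$ by means of the Jacquet--Rallis fundamental lemma. It then applies Beuzart-Plessis's comparison of spherical characters \cite{BP21} and evaluates integrals of essential Whittaker functions. We use none of these. The one fact we need relating $\pi_{n+1}$ to its base change is the equality of their standard $\gamma$-factors. We also quote Macdonald's Plancherel formula, multiplicity one, and the description of contragredients. The local Gan--Gross--Prasad theorem is used only for Theorem \ref{thm:packet}.

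The idea is that $K^c_{n+1}$ is the intersection of $U(V)$ with a hyperspecial subgroup of a unitary group in $n+2$ variables. Adjoin a variable $x_0$ to the Satake parameter $(x_1,\dots,x_m)$ of $\pi_n$. This gives an unramified representation of the larger group. Its period against $\pi_{n+1}$ is the period of $\pi_n$ composed with a doubling integral in $x_0$. On newforms the functional equation reduces that integral to an $L$-factor, so the normalized period does not depend on $x_0$. It is symmetric in $x_0,\dots,x_m$, hence constant, and the Plancherel formula gives the constant. At higher levels the same identity yields a case of equality in Bessel's inequality, which forces newforms to exist.

Several ingredients have a history. Reading a degree off a functional equation is the method of \cite{JPSS}. Chains of three groups and their link with doubling appear in \cite{MS,GPSR}, kernels defined by denominators in \cite{Shimura}, and the gluing of lattices in \cite{Nikulin}. Local periods are treated as Plancherel densities in \cite{SV}. The polynomial $R$ in Lemma \ref{lem:bessel} is that of Bernstein and Szeg\H{o} \cite[\S2.6]{Szego}.

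Section \ref{sec:notation} fixes notations and measures. Section \ref{sec:identity} proves the identity between the two periods. Section \ref{sec:calc} deduces Theorem \ref{thm:main}, and Section \ref{sec:newforms} deduces Theorem \ref{thm:packet} and Corollary \ref{cor:II}. The main dependencies are
\[
\text{Lemma \ref{lem:Z}}\to\text{Theorem \ref{thm:identity}}\to\text{Lemmas \ref{lem:factor}, \ref{lem:bessel}}\to\text{Proposition \ref{prop:exist}}\to\text{Theorems \ref{thm:main}, \ref{thm:packet}}.
\]

\section{Notations and measures}\label{sec:notation}

\subsection{Notations}\label{sec:notations}
Write $U=U(V)$ and $K(a)=K^a_{n+1}$. Let $\TT$ be the unit circle, with its Haar probability measure. Put
\[
n=2m+\delta-1\quad(\delta\in\{1,2\}),\qquad \rho_n=\prod_{i=1}^n\bigl(1-(-q)^{-i}\bigr).
\]
Fix an unramified additive character $\psi$ of $F$, and put $\psi_E=\psi\circ\tr_{E/F}$.

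Base change $BC$ refers to the local Langlands correspondence of \cite{Mok,KMSW}, in the form stated in \cite[Theorem 2.5.1]{CZ}. Let $\tau$ be an irreducible tempered representation of a unitary group in $N$ variables, of conductor $c$. Write
\[
L(s,BC(\tau))=\prod_{j=1}^r(1-\beta_jq_E^{-s})^{-1},\qquad P(X)=\prod_{j=1}^r(1-\beta_jX/q).
\]
We have $0<|\beta_j|\le1$, and $r<N$ if $c>0$. Since $BC(\tau)$ is unitary and conjugate self-dual, $P$ has real coefficients and
\begin{equation}\label{eq:gamma}
\gamma(s+\tfrac12,BC(\tau),\psi_E)=\text{const}\cdot X^c\,P(X)/P(X^{-1}),\qquad X=q_E^{-s}.
\end{equation}
The Asai factors of an unramified representation with Satake parameters $\beta_j$ are
\begin{equation}\label{eq:asai}
L(1,\cdot\,,As^\pm)=\prod_j(1\mp\beta_j/q)^{-1}\prod_{i<j}(1-\beta_i\beta_j/q^2)^{-1}.
\end{equation}

The tempered unramified representations of $H$ are the spherical constituents $\pi_x$ of the unitary principal series, for $x\in\TT^m$. The Satake parameters of $BC(\pi_x)$ are $x_1^{\pm1},\dots,x_m^{\pm1}$, together with $1$ if $n$ is odd, and $L(s,\pi_x,Ad)=L(s,BC(\pi_x),As^{(-1)^n})$. Let $v_x\in\pi_x^{K_n}$ be a unit vector and $\omega_x(h)=\pa{\pi_x(h)v_x,v_x}$. This function is unchanged when the $x_i$ are permuted or inverted.

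We use three standard facts.
\begin{enumerate}
\item[(F1)] Tempered matrix coefficients are bounded by multiples of Harish-Chandra's function $\Xi$, and $\int_H\Xi_H\Xi_U<\infty$ \cite{Harris}. For irreducible $\pi$ we have $\dim\operatorname{Hom}_H(\pi,\mathbb C)\le1$ \cite{AGRS}. So for tempered $\pi$ the hermitian form $\alpha$, which is $H$-invariant in each variable, has rank at most one.
\item[(F2)] Let $g\mapsto\bar g$ be entrywise conjugation on $U$, in a basis made of $e$ and an orthonormal basis of $\Lambda$. For irreducible $\tau$, the contragredient is isomorphic to $g\mapsto\tau(\bar g)$ \cite[Chapitre 4, II.1]{MVW}. So if $\tau$ is unitary, it has an antiunitary operator $\iota$ with $\iota\,\tau(g)=\tau(\bar g)\,\iota$.
\item[(F3)] Self-dual hermitian $\OO$-lattices of equal rank are isometric. The group of such a lattice is transitive on the primitive vectors of a given norm (Witt's theorem; see \cite{Jacobowitz}).
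\end{enumerate}

\subsection{Measures}\label{sec:measures}
In Theorem \ref{thm:main} and Corollary \ref{cor:II}, the Lie algebra of a unitary group has the measure that is self-dual for $\psi(\tr XY)$. The group has the Haar measure for which the Cayley map $X\mapsto(1+X)(1-X)^{-1}$ has Jacobian $L(1,\eta)$ at $0$. Then
\begin{equation}\label{eq:vol}
\vol(K_n)=L(1,\eta)\rho_n,\qquad \vol(K(a))=L(1,\eta)\rho_n\,q^{-a(n+1)}\quad(a\ge1).
\end{equation}
Indeed, in a basis adapted to $\Lambda\oplus\OO e_a$, the $X\in\mathfrak u(V)$ with $X\Lambda_a^\vee\subset\Lambda_a$ are the matrices
$\left(\begin{smallmatrix}A&-\vp^a\,{}^t\bar b\\ b&\vp^at\end{smallmatrix}\right)$
with $A,b,t$ integral and $A,t$ skew-hermitian. This lattice has index $q^{2a(n+1)}$ in its dual, hence volume $q^{-a(n+1)}$. Its sublattice $A\equiv0\pmod\vp$ has index $q^{n^2}$. The Cayley map sends that sublattice, with constant Jacobian, onto the kernel of the reduction $K(a)\to U_n(\mathbb F_q)$, whose image has order $q^{n^2}\rho_n$. The calculation for $K_n$ is the same.

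From here until the last step of \S\ref{sec:proofmain}, we rescale the measure on $H$ so that $\vol(K_n)=1$. Put
\[
\Delta_m(x)=\prod_i(1-x_i^\delta)\prod_{i<j}(x_j-x_i)(1-x_ix_j).
\]
Macdonald's Plancherel formula \cite[Chapter V]{Mac71} for $H$ states that
\begin{equation}\label{eq:macdonald}
\frac{\rho_n}{2^m\,m!}\int_{\TT^m}\omega_x(h)\,L(1,\pi_x,Ad)\,|\Delta_m(x)|^2\,dx=1_{K_n}(h).
\end{equation}

\section{An explicit doubling identity}\label{sec:identity}

\subsection{Doubling integrals}
Let $Y$ be a hermitian space of dimension $N$. Give $Y\oplus Y$ the form $\pa{\,,}\oplus-\pa{\,,}$, and let $Y^\triangle$ and $Y^\nabla$ be the diagonal and the antidiagonal. Let $I(s)$ be the representation of $U(Y\oplus Y)$ obtained by normalized induction from the character $|\det|_E^s$ of the stabilizer of $Y^\triangle$.

An invertible $A\in\mathfrak u(Y)$ defines a map $Y^\nabla\to Y^\triangle$, $(u,-u)\mapsto(Au,Au)$, and hence a degenerate Whittaker functional on $I(s)$. Lapid and Rallis normalize the intertwining operator $M_A(s):I(s)\to I(-s)$ so that it preserves this functional. Put
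\[
b_N(s)=\prod_{j=1}^NL(2s+j,\eta^{N-j}).
\]

\begin{thm}[\cite{PSR,LR}; {\cite[Theorem 2.5.1(3)]{CZ}}]\label{thm:LR}
Let $\tau$ be an irreducible representation of $U(Y)$, and let $f_s$ be a standard section of $I(s)$.
\begin{enumerate}
\item The matrix coefficients of $\mathcal Z(f_s)=\int_{U(Y)}f_s(g,1)\tau(g)\,dg$ converge for $\operatorname{Re}s\gg0$ and are rational in $q_E^{-s}$. With a nonzero constant independent of $s$,
\[
\mathcal Z(M_A(s)f_s)=\mathrm{const}\cdot|\det A|_E^s\,\gamma(s+\tfrac12,BC(\tau),\psi_E)\,\mathcal Z(f_s).
\]
\item Let $\mathbb L=\mathbb L^\triangle\oplus\mathbb L^\nabla$ be a self-dual lattice adapted to $Y^\triangle\oplus Y^\nabla$, with $A\mathbb L^\nabla=\mathbb L^\triangle$. If $f_s$ is fixed by the stabilizer of $\mathbb L$ and $f_s(1)=1$, then $M_A(s)f_s=b_N(-s)b_N(s)^{-1}f_{-s}$.
\end{enumerate}
\end{thm}

Part (1) combines the definition of the doubling $\gamma$-factor with its equality with the $\gamma$-factor of $BC(\tau)$. Part (2) restates the unramified value $b_N(s)^{-1}$ of the Whittaker functional (see also \cite{Tan}). It concerns only the doubled group, so $Y$ itself need not have a self-dual lattice.

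Let $\Gamma\subset\Gamma^\vee$ be a lattice in $Y$ with $[\Gamma^\vee:\Gamma]=q_E^a$, and let $K_\Gamma=\{g\in U(Y):(g-1)\Gamma^\vee\subset\Gamma\}$. Define $\den_\Gamma(g)\ge0$ by
\[
q_E^{\den_\Gamma(g)}=\bigl[\Gamma^\vee:\{u\in\Gamma^\vee:u-g^{-1}u\in\Gamma\}\bigr].
\]
This function is bi-$K_\Gamma$-invariant and vanishes exactly on $K_\Gamma$. On the Cartan double coset of a dominant coweight $(\mu_i)$ it equals $\sum\mu_i+O(1)$. The integral of $\Xi$ over that coset is at most $\prod_iq_E^{\mu_i((N+1)/2-i)}$ times a polynomial in $\mu$. Hence
\begin{equation}\label{eq:conv}
\int_{U(Y)}q_E^{-(\operatorname{Re}s+N/2)\den_\Gamma(g)}\,\Xi(g)\,dg<\infty\qquad(\operatorname{Re}s>-\tfrac12).
\end{equation}
For irreducible tempered $\tau$ and $X=q_E^{-s}$, we can therefore define an endomorphism of $\tau^{K_\Gamma}$ by
\[
Z_\Gamma(X)=\frac{P(X)\,b_N(s)}{\vol(K_\Gamma)}\int_{U(Y)}q_E^{-(s+N/2)\den_\Gamma(g)}\,\tau(g)\,dg .
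\]

\begin{lem}\label{lem:Z}
Suppose that $\tau$ has conductor $c$ and $\tau^{K_\Gamma}\ne0$. Then $a\ge c$, and $Z_\Gamma$ is a polynomial with
\[
Z_\Gamma(0)=1,\qquad X^{a-c}Z_\Gamma(X^{-1})=\kappa\,Z_\Gamma(X)\quad\text{for some }\kappa\in\{\pm1\}.
\]
In particular, $Z_\Gamma=1$ if $a=c$.
\end{lem}

\begin{proof}
Let $\mathbb L=\{(u,u')\in\Gamma^\vee\times\Gamma^\vee:u-u'\in\Gamma\}$. As $p$ is odd, $\mathbb L=(\Gamma^\vee)^\triangle\oplus\Gamma^\nabla$, so $\mathbb L$ is self-dual. By the Iwasawa decomposition, its normalized spherical section is
\[
f_s(\mathbf g)=\bigl(\vol(\mathbf g\mathbb L\cap Y^\triangle)/\vol(\mathbb L\cap Y^\triangle)\bigr)^{s+N/2}.
\]
Thus $f_s(g,1)=q_E^{-(s+N/2)\den_\Gamma(g)}$. Choose $A$ diagonal in an orthogonal basis of $\Gamma$, with $A\Gamma=\Gamma^\vee$. Then $|\det A|_E^s=X^{-a}$. Theorem \ref{thm:LR} and \eqref{eq:gamma} give the functional equation, with some $\kappa\ne0$.

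By \eqref{eq:conv}, the rational function $Z_\Gamma$ is holomorphic for $|X|<q$. Its value at $0$ is $1$, because $\den_\Gamma$ vanishes exactly on $K_\Gamma$. The functional equation now shows that $Z_\Gamma$ has no finite pole and has degree $a-c$. Applying it twice gives $\kappa^2=1$.
\end{proof}

The case $\Gamma=\Lambda$, $\tau=\pi_x$ is the familiar unramified formula
\begin{equation}\label{eq:unram}
\int_Hq_E^{-(s+n/2)\den_\Lambda(h)}\,\omega_x(h)\,dh=L(s+\tfrac12,BC(\pi_x))/b_n(s).
\end{equation}

\subsection{An identity of periods}
Until the end of Section \ref{sec:calc}, $\tau$ is an irreducible tempered representation of $U$ of conductor $c>0$, and $P$ is its polynomial. Put $\tau_a=\tau^{K(a)}$ and $Z_a=Z_{\Lambda_a}$. The compact groups $K(a)$ decrease with intersection $K_n$, so $\tau^{K_n}=\bigcup_a\tau_a$. Lemma \ref{lem:Z} gives $\tau_a=0$ for $a<c$, and in particular for $a=0$.

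For $x\in\TT^m$, define a hermitian form on $\tau^{K_n}$ by
\[
B_x(v,w)=\rho_n\,L(1,\pi_x,Ad)\prod_{i=1}^m|P(x_i)|^2\int_H\omega_x(h)\pa{\tau(h)v,w}\,dh .
\]
It has rank at most one by (F1).

We now make the same definition one step up. Let $V^\sharp=V\oplus Ee'$ with $e'\perp V$ and $\pa{e',e'}=-\vp^\epsilon$, and let $U^\sharp=U(V^\sharp)$. Put $e'_a=\vp^{(a-\epsilon)/2}e'$ and $\xi_a=\vp^{-a}(e_a+e'_a)$. Consider the lattice
\[
L_a=\{u+te':u\in\Lambda_a^\vee,\ t\in E,\ u-te\in\Lambda_a\}=\Lambda\oplus\OO e'_a\oplus\OO\xi_a .
\]
It is self-dual, since $\xi_a$ is isotropic and $\pa{\xi_a,e'_a}=-1$. Its stabilizer in $U$ is $K(a)$.

Every self-dual lattice $L\subset V^\sharp$ is a $U$-translate of some $L_a$. To see this, choose $a$ so that $e'_a$ is primitive in $L$. Then $a\ge0$, and (F3) gives an isometry $L_a\to L$ fixing $e'_a$.

For $z=(x_0,x)\in\TT^{m+1}$, let $\pi_z$ be the corresponding unramified representation of $U^\sharp$. We view its zonal function as a $U^\sharp$-invariant function $\omega_z(L,L')$ of two self-dual lattices. Let $\mathcal M=\bigoplus_a\tau_a$, and write $v[a]$ for the vector $v\in\tau_a$ placed in the summand $a$. Define a form on $\mathcal M$ by
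\[
B^\sharp_z(v[a],w[b])=\frac{\rho_{n+2}\,L(1,\pi_z,Ad)\prod_{i=0}^m|P(x_i)|^2}{\sqrt{\vol K(a)\vol K(b)}}\int_U\omega_z(gL_a,L_b)\pa{\tau(g)v,w}\,dg .
\]
This converges by (F1) for the pair $U\subset U^\sharp$. It is \emph{symmetric in $x_0,\dots,x_m$}, because $\omega_z$ is.

Let $d\nu(y)=\frac12|P(y)|^{-2}dy$ on $\TT$, and let $d\mu_k=\frac1{k!}|\Delta_k|^2\,d\nu^k$ on $\TT^k$. Formula \eqref{eq:macdonald}, applied to $H$ and to $U^\sharp$, gives
\begin{equation}\label{eq:planch}
\int B_x(v,v)\,d\mu_m(x)=\|v\|^2=\int B^\sharp_z(v[a],v[a])\,d\mu_{m+1}(z)\qquad(v\in\tau_a).
\end{equation}

The spherical Hecke algebra of $U^\sharp$ supplies one more property.

\begin{lem}\label{lem:hecke}
Let $T(z)$ be a Laurent polynomial invariant under permutations and inversions of the variables, and let $u\in\mathcal M$. There is $u'\in\mathcal M$ with $B^\sharp_z(u',\cdot)=T(z)B^\sharp_z(u,\cdot)$ for all $z$.
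\end{lem}

\begin{proof}
Take $u=v[a]$. By the Satake isomorphism, $T(z)\omega_z(gL_a,\cdot)$ is a finite linear combination of functions $\omega_z(gL,\cdot)$, with lattices $L$ and coefficients independent of $g$ and $z$. Write $L=g_0L_b$ with $g_0\in U$. After the substitution $g\mapsto gg_0^{-1}$, the term of $L$ is a constant multiple of $B^\sharp_z(w[b],\cdot)$, where $w$ is the $K(b)$-average of $\tau(g_0^{-1})v$.
\end{proof}

The following identity is the basis of the rest of the paper.

\begin{thm}\label{thm:identity}
For $a,b\ge1$, $v\in\tau_a$, $w\in\tau_b$ and $z=(x_0,x)\in\TT^{m+1}$,
\[
B^\sharp_z(v[a],w[b])=x_0^{(b-a)/2}\,B_x\bigl(Z_a(x_0)v,\;Z_b(x_0)w\bigr).
\]
\end{thm}

\subsection{Proof of Theorem \ref{thm:identity}}
Write $x_0=q_E^{-s}$ with $s$ imaginary, and put $s'=s+\frac{n+1}2$. The vector $\xi=e+e'$ is isotropic, and $\xi^\perp/E\xi=W$. Let $\Pi$ be the representation of $U^\sharp$ obtained by normalized induction of $|\cdot|_E^s\boxtimes\pi_x$ from the stabilizer of $E\xi$. Its zonal function is $\omega_z$. The $U$-orbit of $E\xi$ has stabilizer $H$ and consists of all isotropic lines not contained in $V$. It has full measure, so
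\[
\pa{\varphi,\varphi'}=\int_{H\backslash U}\pa{\varphi(g),\varphi'(g)}\,dg
\]
is a $U^\sharp$-invariant inner product on $\Pi$. Let $\varphi_a\in\Pi$ be the vector fixed by the stabilizer of $L_a$, with $\varphi_a(1)=v_x$.

\smallskip\noindent\emph{Step 1: the norm of $\varphi_a$.}
The orbit $K(a)E\xi$ contributes $\vol K(a)$ to $\|\varphi_a\|^2$. By (F3), this orbit consists of the isotropic lines spanned by vectors $\xi'\in L_a$ with $\pa{\xi',e'_a}=-1$. As $a\ge1$, the vector $e'_a$ is isotropic modulo $\vp$, so these are the lines that reduce into a big Bruhat cell. The cell contains $q^{2n+1}$ of the
\[
(q^{n+2}-(-1)^n)(q^{n+1}+(-1)^n)/(q^2-1)
\]
isotropic lines of $L_a/\vp L_a$. The integrand is invariant under the stabilizer of $L_a$, as a density on the space of isotropic lines. Hence
\[
\|\varphi_a\|^2=\zeta_E(1)\,\rho_{n+2}\,\rho_n^{-1}\vol K(a).
\]
The element of $U^\sharp$ that fixes $W$ pointwise and multiplies $e\pm e'$ by $\vp^{\mp1}$ sends $L_a$ to $L_{a+2}$. It sends $\varphi_a$ to $q^{n+1}x_0^{-1}\varphi_{a+2}$. Therefore
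\begin{equation}\label{eq:zonal}
\omega_z(gL_a,L_b)=\frac{x_0^{(b-a)/2}\,\rho_n}{\zeta_E(1)\,\rho_{n+2}}\cdot\frac{\pa{\Pi(g)\varphi_a,\varphi_b}}{\sqrt{\vol K(a)\vol K(b)}} .
\end{equation}

\smallskip\noindent\emph{Step 2: $\varphi_a$ is an average of the doubling kernel.}
For $g\in U$, write $gL_a\cap E\xi=\vp^{j(g)}(L_a\cap E\xi)$. Write the image of $gL_a\cap\xi^\perp$ in $W$ as $h(g)\Lambda$, with $h(g)\in H$. The Iwasawa decomposition gives
\[
\varphi_a(g)=q_E^{-s'j(g)}\,\pi_x(h(g))v_x .
\]
Let $u=u_0+te$ with $u_0\in W$. By the definition of $L_a$,
\[
u\in\Lambda_a^\vee\ \text{ and }\ u-g^{-1}u\in\Lambda_a\quad\Longleftrightarrow\quad u_0\in\Lambda\ \text{ and }\ u_0+t\xi\in gL_a .
\]
On the lattice of such $u$, the projection $u\mapsto u_0$ has image $\Lambda\cap h(g)\Lambda$ and kernel $\{te:t\xi\in gL_a\}$. Comparing with $g=1$, we get
\[
\den_{\Lambda_a}(g)=j(g)+\den_\Lambda(h(g)).
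\]
Put $\theta_a(g)=q_E^{-s'\den_{\Lambda_a}(g)}$. For $h\in H$ we have $j(h^{-1}g)=j(g)$ and $h(h^{-1}g)K_n=h^{-1}h(g)K_n$. Also $\den_\Lambda(h^{-1})=\den_\Lambda(h)$. So \eqref{eq:unram}, applied at $s+\frac12$, yields
\begin{equation}\label{eq:average}
\int_H\theta_a(h^{-1}g)\,\pi_x(h)v_x\,dh=\chi\,\varphi_a(g),\qquad\chi=\frac{L(s+1,BC(\pi_x))}{b_n(s+\frac12)}\neq0 .
\end{equation}

\smallskip\noindent\emph{Step 3: unfolding.}
By \eqref{eq:average},
\[
|\chi|^2\pa{\Pi(g)\varphi_a,\varphi_b}=\int_{H\backslash U}\int_{H\times H}\theta_a(h_1^{-1}yg)\,\overline{\theta_b(h_2^{-1}y)}\,\omega_x(h_2^{-1}h_1)\,dh_1\,dh_2\,dy .
\]
Multiply by $\pa{\tau(g)v,w}$ and integrate over $g\in U$. In the variables $g_1=h_1^{-1}yg$, $g_2=h_2^{-1}y$ and $h=h_2^{-1}h_1$, we have $g=g_2^{-1}hg_1$. Thus
\begin{equation}\label{eq:unfold}
|\chi|^2\int_U\pa{\Pi(g)\varphi_a,\varphi_b}\pa{\tau(g)v,w}\,dg=\int_H\omega_x(h)\pa{\tau(h)\tau(\theta_a)v,\tau(\theta_b)w}\,dh .
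\end{equation}
To justify this, note that $|\theta_a|$ and $|\theta_b|$ are comparable to functions bi-invariant under a special maximal compact subgroup $K$ of $U$, and that $\int_K\Xi(gkg')\,dk=\vol(K)\,\Xi(g)\Xi(g')$. So the integral in $(g_1,g_2,h)$ converges absolutely, by \eqref{eq:conv} and (F1).

Finally, we have
\[
\tau(\theta_a)v=\frac{\vol K(a)}{P(x_0)\,b_{n+1}(s)}\,Z_a(x_0)v,\qquad
\chi\,b_{n+1}(s)=L(s+1,BC(\pi_x))\,L(2s+1,\eta^n).
\]
By \eqref{eq:asai}, it follows that $L(1,\pi_z,Ad)=\zeta_E(1)\,|\chi\,b_{n+1}(s)|^2\,L(1,\pi_x,Ad)$. Insert these, \eqref{eq:zonal} and \eqref{eq:unfold} into the definition of $B^\sharp_z$. The result is the stated identity. \qed

\section{Calculation of local characters}\label{sec:calc}

\subsection{Factorization of the period}
Fix $a$ with $\tau_a\ne0$. Put $d=a-c$ and $Z=Z_a$, and let $\kappa$ be the sign in Lemma \ref{lem:Z}. Call a vector \emph{real} if it is fixed by the operator $\iota$ of (F2).

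Conjugation preserves $K(a)$, $\den_{\Lambda_a}$ and each double coset $K_nhK_n$. The function $\omega_x$ is real, since $h^{-1}\in K_nhK_n$. Hence $\iota$ preserves $\tau_a$ and commutes with the coefficients of $Z$, and
\begin{equation}\label{eq:real}
B_x(\iota v,\iota w)=\overline{B_x(v,w)} .
\end{equation}

\begin{lem}\label{lem:factor}
There is a linear form $\lambda$ on $\tau_a$ such that
\[
B_x(v,w)=\ell_x(v)\overline{\ell_x(w)},\qquad \ell_x=\lambda\circ Z(x_m)\cdots Z(x_1).
\]
The real vectors span $\tau_a$, and $\lambda$ can be chosen real on them. For this choice and every $v\in\tau_a$, the polynomial
\[
Q_v(x_0,\dots,x_m)=\lambda\bigl(Z(x_m)\cdots Z(x_0)v\bigr)
\]
is symmetric, and $|Q_v(z)|^2=B_z^\sharp(v[a],v[a])$ on $\TT^{m+1}$.
\end{lem}

\begin{proof}
View forms on $\tau_a$ as matrices. By Theorem \ref{thm:identity}, $Z(x_0)^*B_xZ(x_0)$ is symmetric in $x_0,\dots,x_m$. Since $Z(X)=1+\dots+\kappa X^d$, its coefficient of $x_0^d$ is $\kappa B_x$. For $0\le j\le m$, put
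\[
B^{(j)}_{x_{j+1},\dots,x_m}=\kappa^j\int_{\TT^j}B_x\,(x_1\cdots x_j)^{-d}\,dx_1\cdots dx_j .
\]
Exchange $x_0$ and $x_{j+1}$ in the symmetric expression, and take the coefficient of $(x_0\cdots x_j)^d$. This gives $B^{(j)}=Z(x_{j+1})^*B^{(j+1)}Z(x_{j+1})$. Hence $B_x$ is the pullback of the constant form $B^{(m)}$ by $Z(x_m)\cdots Z(x_1)$.

That operator is invertible for almost all $x$, so $B^{(m)}$ is hermitian of rank at most one. By \eqref{eq:planch} it is nonzero and positive semidefinite. Thus $B^{(m)}(v,w)=\lambda(v)\overline{\lambda(w)}$ with $\lambda\ne0$. Theorem \ref{thm:identity} gives the formula for $|Q_v|^2$.

Since $B_{\bar x}=B_x$, the form $B^{(m)}$ also satisfies \eqref{eq:real}. After multiplying $\lambda$ by a scalar of modulus one, we may assume that $\lambda(\iota v)=\overline{\lambda(v)}$. By Schur's lemma $\iota^2$ is a scalar, and $\lambda\circ\iota^2=\lambda$. So $\iota^2=1$, and the real vectors span $\tau_a$.

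Let $v$ be real with $\lambda(v)\ne0$. Then $Q_v$ has real coefficients, so on $\TT^{m+1}$ the functional equation of $Z$ gives
\[
Q_v^2=\kappa^{m+1}(x_0\cdots x_m)^d\,|Q_v|^2 .
\]
The right side is symmetric. So a permutation of the variables multiplies $Q_v$ by $\pm1$, and the sign is $+$ because $Q_v(0)=\lambda(v)\neq0$. Such vectors $v$ span $\tau_a$.
\end{proof}

\subsection{Nonvanishing at the conductor}
We keep the same notation and compare the two halves of \eqref{eq:planch}.

\begin{lem}\label{lem:bessel}
We have $\kappa=1$, and $d$ is even if $n$ is odd. If $d$ is even and positive, then
\[
\int(x_0\cdots x_m)^{-d/2}\,Q_v\,d\mu_{m+1}=0\qquad\text{for all }v\in\tau_a .
\]
\end{lem}

\begin{proof}
Put $k=d+n+1$. Let $\mathcal P\subset L^2(\TT,\nu)$ be the space of polynomials $f$ with $y^kf(y^{-1})=-\kappa f(y)$. It contains
\[
R(y)=P(y)-\kappa\,y^kP(y^{-1}),
\]
and $R(0)=1$ because $\deg P\le n<k$. Since $P$ has real coefficients and no zero in the closed unit disc, Cauchy's formula gives
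\[
\pa{f,R}=\frac12\int_\TT\frac{f(y)}{P(y)}\,dy+\frac12\int_\TT\frac{f(y^{-1})}{P(y^{-1})}\,dy=f(0)\qquad(f\in\mathcal P).
\]
So $\mathcal P$ has an orthonormal basis $f_0=R,f_1,f_2,\dots$, with $f_0(0)=1$ and $f_i(0)=0$ for $i>0$. For a finite set $I$ of indices, let $f_I$ be the determinant $\det(f_i(x_j))_{i\in I}$ in $|I|$ variables. The $f_I$ with $|I|=l$ are orthonormal for the measure $\nu^l/l!$.

Take $v\ne0$ and put $\Phi=Q_v\Delta_{m+1}$. This polynomial is antisymmetric, by Lemma \ref{lem:factor}, and belongs to $\mathcal P$ in each variable. So $\Phi=\sum_{|I|=m+1}c_If_I$. Setting $x_0=0$ gives
\[
\sum_{I\ni0}c_If_{I\smallsetminus\{0\}}(x)=\Phi(0,x)=x_1\cdots x_m\,\ell_x(v)\,\Delta_m(x).
\]
The two halves of \eqref{eq:planch} now read
\[
\sum_{I\ni0}|c_I|^2=\|v\|^2=\sum_I|c_I|^2 .
\]
Hence \emph{$c_I=0$ unless $0\in I$}.

It follows that the coefficient of $f_{I\smallsetminus\{0\}}$ in $\Phi(y,\cdot)$ is $c_IR(y)$. When $y^\delta=1$ we have $\Phi(y,\cdot)=0$, and so $R(y)=0$. As $R(1)=(1-\kappa)P(1)$, we get $\kappa=1$. For odd $n$ we also get $0=R(-1)=(1-(-1)^d)P(-1)$, so $d$ is even.

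Now let $d$ be even and positive. The polynomial $\Psi=(x_0\cdots x_m)^{d/2}\Delta_{m+1}$ is antisymmetric, belongs to $\mathcal P$ in each variable, and vanishes at $x_0=0$. So it involves only the $f_I$ with $0\notin I$. Thus $\pa{\Phi,\Psi}=0$, which is the last assertion.
\end{proof}

\begin{prop}\label{prop:exist}
Suppose that $\tau^{K_n}\ne0$. If $n$ is odd, then $\epsilon\equiv c\pmod 2$. For any $n$, if $\epsilon\equiv c\pmod2$, then $\tau_c\ne0$.
\end{prop}

\begin{proof}
Some $\tau_a$ is nonzero, so the first assertion follows from Lemma \ref{lem:bessel}. Assume that $\epsilon\equiv c$, and suppose that $\tau_c=0$.

For each $b$ with $\tau_b\neq0$, choose $\lambda$ as in Lemma \ref{lem:factor}. For real $w\in\tau_b$, put
\[
T_{w[b]}=(x_0\cdots x_m)^{-(b-c)/2}\,Q_w .
\]
Since $\kappa=1$, this Laurent polynomial is invariant under permutations and inversions, and is real on $\TT^{m+1}$. Its square is $B^\sharp_z(w[b],w[b])$. Since $b>c$, Lemma \ref{lem:bessel} gives $\int T_{w[b]}\,d\mu_{m+1}=0$.

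Fix a real $v\ne0$ in some $\tau_a$, and let $T=T_{v[a]}$. Then $\int T^2\,d\mu_{m+1}=\|v\|^2>0$ by \eqref{eq:planch}. For real $w\in\tau_b$, Theorem \ref{thm:identity} gives
\[
B_z^\sharp(w[b],v[a])=B_x\bigl(x_0^{-(b-c)/2}Z_b(x_0)w,\;x_0^{-(a-c)/2}Z_a(x_0)v\bigr).
\]
Both arguments on the right are real vectors, so the value is real. It is a Laurent polynomial in $z$, by Lemma \ref{lem:factor} at level $\max(a,b)$. As $B_x$ has rank at most one, its square is $T_{w[b]}^2T^2$. So it equals $\pm T_{w[b]}T$, with a sign independent of $z$.

The real vectors span each $\tau_b$. Hence, for every $u\in\mathcal M$, the quotient $B^\sharp_z(u,v[a])/T(z)$ is a Laurent polynomial whose integral against $\mu_{m+1}$ is zero. But Lemma \ref{lem:hecke} provides $u$ with
\[
B^\sharp_z(u,v[a])=T(z)\,B_z^\sharp(v[a],v[a])=T(z)^3 .
\]
This gives $\int T^2\,d\mu_{m+1}=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}
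Write $\tau=\pi_{n+1}$ and $\pi_n=\pi_x$. Since $v_x$ generates $\pi_x$, a nonzero $H$-invariant form on $\pi_x\otimes\tau$ is nonzero on $v_x\otimes\tau$. Averaging over $K_n$ shows that $\tau^{K_n}\ne0$. By Proposition \ref{prop:exist}, $\tau_c\ne0$.

At level $c$ we have $Z_c=1$. So Lemma \ref{lem:factor} gives $B_x(v,v)=|\lambda(v)|^2$ for all $x$, and \eqref{eq:planch} becomes
\[
\|v\|^2=D\,|\lambda(v)|^2\quad(v\in\tau_c),\qquad D=\mu_m(\TT^m).
\]
Thus $\lambda$ is injective. Therefore $\dim\tau_c=1$, and $B_x(v,v)=\|v\|^2/D$.

It remains to find $D$. Put $y_j=\beta_j/q$ for $1\le j\le r$, and recall that $r\le n$. Let $\mathcal G$ be the compact group $SO(2m+1)$ if $n$ is even, and $USp(2m)$ if $n$ is odd. Weyl's integration formula and Cauchy's identity give
\[
D=P(1)^{2-\delta}\int_{\mathcal G}\prod_j\det(1-y_jg)^{-1}dg=P(1)^{2-\delta}\sum_\varrho s_\varrho(y)\int_{\mathcal G}s_\varrho(g)\,dg,
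\]
where $\varrho$ runs over the partitions with at most $r$ rows and $s_\varrho$ is the Schur function. Since $r\le n$, the last integral is $1$ if all rows of $\varrho$ are even ($n$ even), or all columns are even ($n$ odd), and is $0$ otherwise \cite[\S12.3]{GW}. By Littlewood's identities \cite[I.5, Example 5]{Mac95}, the sum is
\[
\prod_{i\le j}(1-y_iy_j)^{-1}\quad(n\text{ even}),\qquad\prod_{i<j}(1-y_iy_j)^{-1}\quad(n\text{ odd}).
\]
By \eqref{eq:asai}, in both cases $D=P(1)^{\delta-1}L(1,\sigma_u,As^{(-1)^{n+1}})$. On the other hand,
\[
L(\tfrac12,\sigma_n\times\sigma_{n+1})=P(1)^{1-\delta}\prod_{i=1}^m|P(x_i)|^{-2}.
\]
So the definition of $B_x$ gives $\int_H\omega_x(h)\pa{\tau(h)v,v}\,dh=\rho_n^{-1}\mathcal L(\pi)\|v\|^2$.

We now return to the original measure on $H$. For $\phi\in\pi^{K^c}$ we have shown that
\begin{equation}\label{eq:alpha}
\alpha(\phi,\phi)=\vol(K_n)\,\rho_n^{-1}\,\mathcal L(\pi)\pa{\phi,\phi}.
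\end{equation}
The operator $\pi(1_{K^c})$ is $\vol(K^c)$ times the orthogonal projection onto the line $\pi^{K^c}$. Hence
\[
J_\pi(1_{K^c})=\vol(K_n)^2\vol(K^c_{n+1})\,\rho_n^{-1}\,\mathcal L(\pi),
\]
and \eqref{eq:vol} finishes the proof. \qed

\section{Newforms}\label{sec:newforms}

\subsection{Proof of Theorem \ref{thm:packet}}
We need the local Gan--Gross--Prasad theorem only in its form without root numbers.

\begin{thm}[Beuzart-Plessis \cite{BP16}]\label{thm:GGP}
Fix a hermitian line $Ee$ and tempered Vogan packets $\Pi_n$, $\Pi_{n+1}$ in $n$ and $n+1$ variables. Consider an $n$-dimensional hermitian space $W'$, a representation $\pi'\in\Pi_n$ of $U(W')$, and a representation $\tau\in\Pi_{n+1}$ of $U(W'\oplus Ee)$. Exactly one such triple satisfies $\operatorname{Hom}_{U(W')}(\pi'\otimes\tau,\mathbb C)\ne0$.
\end{thm}

Let $\Pi_{n+1}$ be a tempered packet of conductor $c$, and choose $\epsilon\equiv c\pmod2$. If $c=0$, then $K^0_{n+1}$ is hyperspecial and the parameter is unramified, so the theorem is the Satake classification. Assume that $c>0$.

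Choose $x\in\TT^m$ with the $x_i^{\pm1}$ pairwise distinct, and let $\Pi_n$ be the packet of $\pi_x$. For even $n$ its component group is trivial, so $\Pi_n=\{\pi_x\}$. For odd $n$ the component group has order two. The second member is then $\pi_x$ again, viewed on the space $W$ with its form multiplied by $\vp$.

Let $(W',\pi',\tau)$ be the triple given by Theorem \ref{thm:GGP}. As in \S\ref{sec:proofmain}, we have $\tau^{K_n}\ne0$. Suppose that $W'$ were the rescaled space, so that $n$ is odd. Dividing the form on $W'\oplus Ee$ by $\vp$ changes neither the groups nor the conductor of $\tau$, but it changes the parity of $\epsilon$. This contradicts Proposition \ref{prop:exist}. So $W'=W$, and Theorem \ref{thm:main} shows that $\tau$ has exactly one line of newforms.

Conversely, suppose that $\tau'\in\Pi_{n+1}$ has a nonzero newform. By Lemma \ref{lem:factor} at level $c$, its form $B_x$ is nonzero for every $x$. So $\pi_x\otimes\tau'$ has a nonzero $H$-invariant linear form, and $\tau'=\tau$ by Theorem \ref{thm:GGP}. \qed

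\subsection{Proof of Corollary \ref{cor:II}}
Insert $\vol(K_n)=L(1,\eta)\rho_n$ into \eqref{eq:alpha}. \qed

\begin{thebibliography}{KMSW}
\bibitem[AGRS]{AGRS} A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. 172 (2010), 1407--1434.
\bibitem[AOY]{AOY} H. Atobe, M. Oi and S. Yasuda, \emph{Local newforms for generic representations of unramified odd unitary groups and fundamental lemma}, arXiv:2206.09515.
\bibitem[Ato]{Atobe} H. Atobe, \emph{Local newforms for generic representations of unramified even unitary groups I: even conductor case}, arXiv:2307.08174.
\bibitem[BP16]{BP16} R. Beuzart-Plessis, \emph{La conjecture locale de Gross--Prasad pour les repr\'esentations temp\'er\'ees des groupes unitaires}, M\'em. Soc. Math. Fr. 149 (2016).
\bibitem[BP21]{BP21} R. Beuzart-Plessis, \emph{Comparison of local relative characters and the Ichino--Ikeda conjecture for unitary groups}, J. Inst. Math. Jussieu 20 (2021), 1803--1854.
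\bibitem[Che]{Cheng} Y. Cheng, \emph{Local newforms for generic representations of unramified $U_{2n+1}$ and Rankin--Selberg integrals}, arXiv:2207.02118.
\bibitem[CZ]{CZ} R. Chen and J. Zou, \emph{Local Langlands correspondence for unitary groups via theta lifts}, Represent. Theory 25 (2021), 861--896.
\bibitem[Dan]{Dang} G. Dang, \emph{Local newforms and spherical characters for unitary groups}, arXiv:2311.17700.
\bibitem[GPSR]{GPSR} D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. 128 (1997), no. 611.
\bibitem[GW]{GW} R. Goodman and N. Wallach, \emph{Symmetry, representations, and invariants}, Grad. Texts in Math. 255, Springer, 2009.
\bibitem[Har]{Harris} R. N. Harris, \emph{The refined Gross--Prasad conjecture for unitary groups}, Int. Math. Res. Not. (2014), 303--389.
\bibitem[Jac]{Jacobowitz} R. Jacobowitz, \emph{Hermitian forms over local fields}, Amer. J. Math. 84 (1962), 441--465.
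\bibitem[JPSS]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. 256 (1981), 199--214.
\bibitem[KMSW]{KMSW} T. Kaletha, A. M\'inguez, S. W. Shin and P.-J. White, \emph{Endoscopic classification of representations: inner forms of unitary groups}, preprint, 2014.
\bibitem[LR]{LR} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 309--359.
\bibitem[Mac71]{Mac71} I. G. Macdonald, \emph{Spherical functions on a group of $p$-adic type}, Ramanujan Institute, Madras, 1971.
\bibitem[Mac95]{Mac95} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[Mat]{Matringe} N. Matringe, \emph{Essential Whittaker functions for $GL(n)$}, Doc. Math. 18 (2013), 1191--1214.
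\bibitem[Mok]{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015), no. 1108.
\bibitem[MS]{MS} A. Murase and T. Sugano, \emph{Shintani function and its application to automorphic $L$-functions for classical groups I}, Math. Ann. 299 (1994), 17--56.
\bibitem[MVW]{MVW} C. M{\oe}glin, M.-F. Vign\'eras and J.-L. Waldspurger, \emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291, Springer, 1987.
\bibitem[Nik]{Nikulin} V. V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.
\bibitem[PSR]{PSR} I. Piatetski-Shapiro and S. Rallis, \emph{$L$-functions for the classical groups}, in Lecture Notes in Math. 1254, Springer, 1987.
\bibitem[RSZ]{RSZ} M. Rapoport, B. Smithling and W. Zhang, \emph{Regular formal moduli spaces and arithmetic transfer conjectures}, Math. Ann. 370 (2018), 1079--1175.
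\bibitem[Shi]{Shimura} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. in Math. 93, Amer. Math. Soc., 1997.
\bibitem[SV]{SV} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).
\bibitem[Sze]{Szego} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.
\bibitem[Tan]{Tan} V. Tan, \emph{Poles of Siegel Eisenstein series on $U(n,n)$}, Canad. J. Math. 51 (1999), 164--175.
\bibitem[Zha]{Zhang} W. Zhang, \emph{Automorphic period and the central value of Rankin--Selberg $L$-function}, J. Amer. Math. Soc. 27 (2014), 541--612.
\end{thebibliography}

\end{document}
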